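\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}\quad}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tm}{T_{max}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Blow-up and Bose-Einstein condensation occur at the same time\\
in the Boltzmann-Nordheim equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
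\maketitle

\begin{abstract}
\noindent
The spatially homogeneous, isotropic Boltzmann-Nordheim equation for hard-sphere bosons is studied.
Its bounded solutions may blow up at a finite time $\tm$, and its measure solutions may form a Dirac mass
at zero energy. Escobedo and Vel\'azquez left open whether these two events happen at the same time.
It is shown that they do: for all bounded initial data with sufficient algebraic decay, every measure solution
carries a condensate at time $t$ if and only if $t>\tm$. Moreover, blow-up takes place only at zero energy,
and the mass of the condensate is a continuous function of time. The proof matches an optimal estimate for
the time in which mass at low energies condenses with a logarithmic extensibility criterion for bounded solutions.
\end{abstract}

\section{Introduction}
This paper deals with the Boltzmann-Nordheim equation \cite{Nor}
\begin{equation}\label{BN}
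 \partial_t f(x)=\frac1{\sqrt x}\int_0^\infty\!\!\int_0^\infty \Phi\,\Big\{f(y)f(z)\big(1+f(x)+f(x_*)\big)
 -f(x)f(x_*)\big(1+f(y)+f(z)\big)\Big\}\,dydz
\end{equation}
for $x>0$ and $t>0$, with $f(\cdot,0)=f_0$, where
\[
 x_*:=(y+z-x)_+ \qquad\text{and}\qquad \Phi=\Phi(x,y,z):=\sqrt{\min\{x,x_*,y,z\}}.
\]
The unknown $f(x,t)$ is the occupation number of the states with energy $x$ in a dilute, spatially homogeneous
and isotropic gas of hard-sphere bosons. The particles are distributed over the energies according to the measure
$dF_t=f(x,t)\sqrt x\,dx$, whose mass $N=\int dF_t$ and energy $E=\int x\,dF_t$ are conserved.
If $NE^{-3/5}$ exceeds a critical value, the corresponding equilibrium contains a Dirac mass at $x=0$,
the Bose-Einstein condensate.

Numerical and formal studies \cite{JPR,LLPR,ST} have led to the following picture of how the condensate appears.
A bounded solution blows up at a finite time, and it does so only at $x=0$. At that time it has a singularity
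steeper than the $1/x$ singularity of the equilibria, but no Dirac mass. A Dirac mass is present at all later times
and emerges continuously from zero.

Rigorous results have established blow-up and condensation separately.
Lu constructed global measure solutions \cite{Lu04} and proved condensation for initial data which are
sufficiently concentrated near the origin \cite{Lu13,Lu14}. Escobedo and Vel\'azquez \cite{EV14,EV15} proved that
for a large class of bounded data, including all supercritical ones, the solution blows up at a finite time $\tm$
and a condensate appears at a finite time $T_{cond}\ge\tm$. In the introductions of both papers they point out that
the identity $T_{cond}=\tm$ is not proved. As to the nature of blow-up, it is known that neither $\int f\,dx$
nor $\sup_x xf(x,t)$ can stay bounded \cite{BV,Lu14}. More recent work treats convergence to equilibrium
and condensation for more general collision kernels \cite{CL19,CL26,LL}. To our knowledge, it has not been known
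whether every solution which blows up forms a condensate at all.

The same picture has been examined in simplified models. J\"ungel and Winkler \cite{JW1,JW2} studied
the local approximation $u_t=x^{-1/2}(x^{13/2}u^4(u^{-1})_{xx})_{xx}$ of (\ref{BN}) from \cite{JPR}.
They proved blow-up in $L^\infty$, which they take as the signature of condensation, and conjectured that it
occurs only at zero energy.

Here we work with the kinetic equation (\ref{BN}) itself and prove the qualitative picture described above
for every solution which blows up.

We use two known existence results. Let $\gamma>3$, and let $L^\infty_\gamma$ be the space of all $g$ with
$(1+x)^\gamma g\in L^\infty(0,\infty)$. By \cite{EV15} (see also \cite[Section 2]{EV14}), for each nonnegative
$f_0\in L^\infty_\gamma$ there are $\tm\in(0,\infty]$ and a unique nonnegative {\em mild solution}
$f\in L^\infty_{loc}([0,\tm);L^\infty_\gamma)$. It is locally Lipschitz in time with values in $L^\infty$,
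satisfies (\ref{BN}) almost everywhere and conserves mass and energy. Moreover,
\begin{equation}\label{alt}
 \tm<\infty\quad\text{implies}\quad\limsup_{t\nearrow\tm}\|f(\cdot,t)\|_{L^\infty}=\infty .
\end{equation}
By \cite{Lu04} (see also \cite[Section 1]{CL19}), each nonnegative Borel measure $F_0$ on $[0,\infty)$
with finite mass and energy is the initial value of at least one global {\em measure solution} $(F_t)_{t\ge0}$
in the sense of Definition \ref{def} below. Uniqueness is not known in this class, and our results apply to all such solutions.
Throughout, we assume $N>0$ and $E>0$, and we put
\[
 \nu:=4\sqrt{NE}.
\]
Our first result says how long it takes for mass located at low energies to condense.

\begin{theo}[Time needed for condensation]\label{T1}
For each $\eps\in(0,1)$ there is $K=K(\eps)>0$ with the following property. Let $(F_t)_{t\ge0}$ be a measure solution,
and let $t_0\ge0$, $R>0$ and $m>0$ be such that
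\begin{equation}\label{tau}
 F_{t_0}([0,R])\ge m\qquad\text{and}\qquad
 \tau:=K\,\frac{R}{m^2}\,\ln\Big(2+\frac m{R^{3/2}}\Big)\le\frac1\nu .
\end{equation}
Then $F_t(\{0\})\ge(1-\eps)\,e^{-\nu(t-t_0)}m$ for all $t\ge t_0+\tau$.
\end{theo}

The closest earlier estimate is due to Luo and Liu \cite{LL}. They show that the quadratic terms create some mass
below a given energy level, which the cubic terms then amplify exponentially. For hard spheres and fixed $m$,
their argument gives a time of order $R\ln^2\frac1R$. We use the same mechanism, but obtain a growth rate
without logarithmic loss (Lemma \ref{Lgrow}). The resulting single logarithm in (\ref{tau}) is what allows us to prove
our main result.

\begin{theo}[Condensation starts at the blow-up time]\label{T2}
Let $f_0\in L^\infty_\gamma$ with $\gamma>3$ be nonnegative, and let $\tm\in(0,\infty]$ be the maximal existence time
of the mild solution. Then every measure solution with $dF_0=f_0\sqrt x\,dx$ satisfies
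\[
 F_t(\{0\})>0\qquad\text{if and only if}\qquad t>\tm .
\]
\end{theo}

No assumption on the temperature, on the shape of $f_0$ or on the blow-up rate is made.
The proof rests on two statements with the same threshold. By Theorem \ref{T1}, condensation is immediate once
\begin{equation}\label{ratio}
 \frac{F_t([0,r])}{\sqrt{r\ln(1/r)}}
\end{equation}
is unbounded as $r\searrow0$. On the other hand, as long as (\ref{ratio}) is bounded uniformly in $r$ and $t$,
the quantity $H=e+\|\sqrt xf\|_{L^\infty}$ obeys $H'\le CH\ln H$, which excludes blow-up. Logarithmic Gronwall arguments
of this kind are familiar from \cite{BKM}. With any higher power of the logarithm in (\ref{tau}), the two statements
would leave a gap.

Next we locate the singularity. This proves, for the kinetic equation, the counterpart of the conjecture in \cite{JW2}.
We write $\ln_+:=\max\{0,\ln\}$.

\begin{theo}[Blow-up occurs only at zero energy]\label{T3}
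In the situation of Theorem \ref{T2}, suppose that $T:=\tm<\infty$. Then there is $C>0$ such that
\begin{equation}\label{point}
 f(x,t)\le C\exp\Big(C\ln_+^4\frac1x\Big)\qquad\text{for all $t\in[0,T)$ and a.e.~$x>0$.}
\end{equation}
Moreover, $dF_T=f_T\sqrt x\,dx$ with a function $f_T$ which obeys the same bound and satisfies
\begin{equation}\label{steep}
 \limsup_{r\searrow0}\frac1{\sqrt{r\ln(1/r)}}\int_0^rf_T(x)\sqrt x\,dx=\infty .
\end{equation}
\end{theo}

In particular, $f_T$ is not dominated near $x=0$ by any multiple of $x^{-1}\sqrt{\ln(1/x)}$.
The difficulty in (\ref{point}) is that (\ref{BN}) is nonlocal, so that collisions might carry large values of $f$
from the origin to positive energies. We show that the excess of $f$ over a suitable time-dependent level is a subsolution
of the purely cubic equation, and that it has too little energy to travel far.

The absence of a Dirac mass at $t=\tm$ is a special case of a property of all measure solutions.

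\begin{theo}[Continuity of the condensate]\label{T4}
For every measure solution, the function $t\mapsto F_t(\{0\})$ is continuous on $[0,\infty)$.
\end{theo}

The idea is that mass collapsing at a single instant would leave behind an amount of order $1/j$ near the energy $2^{-j}$,
for all large $j$. This contradicts $N<\infty$. Here again the single logarithm in (\ref{tau}) is used.

Finally, that logarithm cannot be removed.

\begin{prop}[Optimality of the condensation time]\label{P5}
For all $m>0$ and $R>0$ there is a bounded nonnegative $f_0$ with mass $m$ and support in $[0,R]$ such that
\[
 \tm\ge\frac{R}{50m^2}\ln\Big(1+\frac m{R^{3/2}}\Big).
\]
\end{prop}

These data have $\nu\le4m\sqrt R$, so (\ref{tau}) holds when $mR^{-3/2}$ is large. For them, the upper and
lower bounds on the condensation time agree up to a constant factor.
We do not address the conjectured self-similarity of blow-up or uniqueness after $\tm$.

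Section \ref{S2} collects properties of the collision operator. Theorems \ref{T1} and \ref{T4} and Proposition \ref{P5}
are proved in Section \ref{S3}, Theorem \ref{T2} in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.
The appendix verifies that measure solutions coincide with the mild solution before blow-up.

\section{Some properties of the collision operator}\label{S2}
All $L^p$ norms refer to Lebesgue measure on $(0,\infty)$, and $a\wedge b:=\min\{a,b\}$.

\subsection{Measure solutions}
For $x,y,z\ge0$ we let $W(x,y,z):=\Phi/\sqrt{xyz}$ if $xyz>0$,
\[
 W(0,y,z):=\frac1{\sqrt{yz}}\quad\text{if }yz>0,\qquad W(x,0,z)=W(x,z,0):=\frac1{\sqrt{xz}}\quad\text{if }z>x>0,
\]
and $W:=0$ in all other cases. We then define
\[
 \cK[\vp](x,y,z):=W(x,y,z)\big(\vp(x)+\vp(x_*)-\vp(y)-\vp(z)\big),\qquad
 \cJ[\vp](y,z):=\frac12\int_0^{y+z}\cK[\vp]\sqrt x\,dx .
\]
The following solution concept is Lu's \cite{Lu04}, in the form given in \cite{CL19}.

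\begin{defi}[Measure solution]\label{def}
A family $(F_t)_{t\ge0}$ of nonnegative Borel measures on $[0,\infty)$ with finite and constant mass $N$ and energy $E$
is a {\em measure solution} of (\ref{BN}) if for each $\vp\in C^2_b([0,\infty))$ the map $t\mapsto\int\vp\,dF_t$
belongs to $C^1([0,\infty))$ and
\begin{equation}\label{weak}
 \frac d{dt}\int\vp\,dF_t=\int\cJ[\vp]\,dF_t^{\otimes2}+\int\cK[\vp]\,dF_t^{\otimes3}.
\end{equation}
\end{defi}

Since $\cK[\vp]$ is symmetric in its last two arguments, the function
\[
 \cG[\vp](x,y,z):=\cK[\vp](x,y,z)+\cK[\vp](y,x,z)+\cK[\vp](z,x,y)
\]
is fully symmetric, and $\int\cK[\vp]\,dF^{\otimes3}=\frac13\int\cG[\vp]\,dF^{\otimes3}$.
The positivity stated next was discovered by Lu \cite{Lu13}.

\begin{lem}[The cubic term]\label{Lcub}
Let $0\le a\le b\le c$ and $h:=c-b$. Then $\cG[\vp](a,b,c)=0$ if $b=0$, and otherwise
\begin{equation}\label{G}
\begin{split}
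 \sqrt{bc}\;\cG[\vp](a,b,c)&=\big\{\vp(a+h)+\vp(c+b-a)-2\vp(c)\big\}\\
 &\quad+\sqrt{1-h/a}\;\big\{\vp(a-h)+\vp(c)-\vp(a)-\vp(b)\big\},
\end{split}
\end{equation}
where the second summand is present only if $h<a$. Both expressions in braces have the form
\begin{equation}\label{diff}
 \vp(s+p_1+p_2)-\vp(s+p_1)-\vp(s+p_2)+\vp(s),\qquad s\ge0,\quad p_1,p_2\in[0,b],\quad s+p_2\le c.
\end{equation}
In particular, $\cG[\vp]\ge0$ if $\vp$ is convex.
\end{lem}
\proof
The case $b=0$ is clear from the definition of $W$. If $b>0$, then
\begin{align*}
 \sqrt{bc}\,\cK[\vp](a,b,c)&=\vp(a)+\vp(c+b-a)-\vp(b)-\vp(c),\\
 \sqrt{bc}\,\cK[\vp](b,a,c)&=\vp(b)+\vp(a+h)-\vp(a)-\vp(c),
\end{align*}
and these add up to the first summand. The second summand is $\sqrt{bc}\,\cK[\vp](c,a,b)$.
In (\ref{diff}) we take $(s,p_1,p_2)=(a+h,b-a,b-a)$ and $(a-h,h,c-a)$, respectively.
\qed

For the quadratic term we introduce $\lambda(y,z):=\int_0^{y+z}W\sqrt x\,dx$. As $W\sqrt x$ is invariant under
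$x\mapsto y+z-x$, we have
\begin{equation}\label{J}
 \cJ[\vp]=\cJ^+[\vp]-\frac{\lambda(y,z)}2\big(\vp(y)+\vp(z)\big),\qquad
 \cJ^+[\vp]:=\int_0^{y+z}W\vp(x)\sqrt x\,dx,
\end{equation}
and the definition of $W$ gives
\begin{equation}\label{lam}
 W\sqrt x\le\frac1{\sqrt{\max\{y,z\}}},\qquad \lambda(y,z)\le2\sqrt{\max\{y,z\}}.
\end{equation}
If $\vp\ge0$ is nonincreasing, the term subtracted in (\ref{J}) is at most $2(\sqrt z\vp(y)+\sqrt y\vp(z))$.
Since $\int\sqrt x\,dF_t\le\sqrt{NE}$, such $\vp$ satisfy
\begin{equation}\label{Jlow}
 \int\cJ[\vp]\,dF_t^{\otimes2}\ge\int\cJ^+[\vp]\,dF_t^{\otimes2}-\nu\int\vp\,dF_t .
\end{equation}

We also need upper bounds. Fix $\theta\in C^\infty([0,\infty))$ with $\theta(0)=1$ and $\theta'<0$ which is affine
on $[0,1]$ and equals $x^{-1/2}$ for $x\ge4$, and let $\chi(x):=-x\theta'(x)$. Then $\theta$ is comparable to $(1+x)^{-1/2}$,
and $\chi$ is comparable to $(x\wedge1)\theta(x)$. For $r>0$ we put
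\[
 M_r(t):=\int\theta\Big(\frac xr\Big)dF_t(x),\qquad \mu_r(t):=\int\chi\Big(\frac xr\Big)dF_t(x).
\]

\begin{lem}[Rate of change of local masses]\label{Lloc}
There is $C=C(N,E)>0$ such that for each measure solution and all $r>0$,
\begin{equation}\label{loc}
 |M_r'|+|\mu_r'|\le C\Big(1+\frac{\mu_r}r\Big)\qquad\text{and}\qquad M_r'\le C\Big(\sqrt r+\frac{M_r^3}r\Big).
\end{equation}
\end{lem}
\proof
Let $\vp\in\{\theta,\chi\}$ and $0\le a\le b\le c$ with $b>0$. We claim that
\begin{equation}\label{Gup}
 |\cG[\vp](a,b,c)|\le C\theta(a)\chi(b)\chi(c).
\end{equation}
If $c\le\frac12$, the left-hand side vanishes, because $\vp$ is affine on $[0,2c]$. So let $c>\frac12$, whence
$c^{-1/2}\le C\chi(c)$. If $b\le1$, then (\ref{diff}) gives $|\cG[\vp]|\le Cb^{3/2}c^{-1/2}$, which suffices.
If $b>1$, then $b^{-1/2}\le C\chi(b)$. In this case both summands in (\ref{G}) are bounded in modulus by $C\theta(a)$,
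since $|\vp|\le C\theta$ and $\sqrt{a-h}\,\theta(a-h)\le C\sqrt a\,\theta(a)$. This proves (\ref{Gup}).

Now $\cG[\vp(\cdot/r)](a,b,c)=r^{-1}\cG[\vp](a/r,b/r,c/r)$, so the cubic term in (\ref{weak}) is bounded in modulus by
$CM_r\mu_r^2/r$, where $\mu_r\le CM_r\le CN$. By (\ref{J}) and (\ref{lam}), $|\cJ[\vp(\cdot/r)]|\le C(\sqrt y+\sqrt z)$,
and for $y\le z$ also $\cJ[\theta(\cdot/r)]\le z^{-1/2}\int_0^{2z}\theta(x/r)\,dx\le C\sqrt r$. Both inequalities follow.
\qed

\subsection{The collision operator acting on densities}
We write (\ref{BN}) as
\begin{equation}\label{strong}
 \partial_tf=Q[f]-q[f]f+S[f]-\ell[f]f,
\end{equation}
where
\begin{align*}
 Q[g](x)&:=\frac1{\sqrt x}\iint\Phi\,g(y)g(z)\,dydz, & q[g](x)&:=\int_0^\infty\lambda(x,y)g(y)\sqrt y\,dy,\\
 S[g](x)&:=\frac1{\sqrt x}\iint\Phi\,g(y)g(z)g(x_*)\,dydz, &
 \ell[g](x)&:=\frac1{\sqrt x}\iint\Phi\,g(y)\big(2g(x_*)-g(z)\big)\,dydz .
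\end{align*}
Let $0\le g\in L^\infty_\gamma$ and $dG=g\sqrt x\,dx$. The symmetries of $\Phi$ and Fubini's theorem give
\begin{equation}\label{dual}
\begin{split}
 \int_0^\infty\vp\,(Q[g]-q[g]g)\sqrt x\,dx&=\int\cJ[\vp]\,dG^{\otimes2},\\
 \int_0^\infty\vp\,(S[g]-\ell[g]g)\sqrt x\,dx&=\frac13\int\cG[\vp]\,dG^{\otimes3}
\end{split}
\end{equation}
for bounded $\vp$, and for locally bounded $\vp$ if $g$ has compact support.

It is useful to integrate over the two smallest energies at which $g$ is evaluated. For $x>0$ we define, on $\{0<a<b\}$,
\begin{align*}
 d\pi^g_x(a,b)&:=2\sqrt{\frac{a\wedge x}x}\;g(a)g(b)\,da\,db,\\
 \sigma_xg(a,b)&:=g(b+|x-a|)+\one_{\{x+a>2b\}}\,g(x+a-b).
\end{align*}
Note that
\begin{equation}\label{args}
 b+|x-a|\ge\max\{b,x\},\qquad\text{and}\qquad x+a-b\ge\max\Big\{b,\frac x2\Big\}\quad\text{if }x+a>2b .
\end{equation}
The sign of $\ell$ in the next lemma goes back to \cite{Lu14}; see also \cite{BV}.

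\begin{lem}[Pointwise structure]\label{Lpt}
Let $0\le g\in L^\infty_\gamma$ and $x>0$. Then
\begin{equation}\label{pt}
 Q[g](x)\le\pi^g_x\big(\{b\ge x/2\}\big),\qquad S[g](x)=\int\sigma_xg\,d\pi^g_x,\qquad
 \ell[g](x)\ge2\pi^g_x\big(\{b<x/2\}\big).
\end{equation}
Moreover, $0\le\ell[\tilde g]\le\ell[g]\le2\|g\|_{L^1}^2$ whenever $0\le\tilde g\le g$.
\end{lem}
\proof
In $Q$ and $S$ we restrict the integration to $y<z$ and multiply by $2$. The bound for $Q$ follows since $y+z>x$
forces $z>x/2$. In $S$, let $a<b$ be the two smallest of the numbers $y,z,x_*$. There are three cases.
\begin{itemize}
\item If $x_*<y$, the third number is $z=x+a-b$, the constraint is $x+a>2b$, and $\Phi=\sqrt a$.
\item If $y<x_*<z$, the third number is $z=b+x-a$, the constraint is $x>a$, and $\Phi=\sqrt a$.
\item If $z<x_*$, the third number is $x_*=b+a-x$, the constraint is $x<a$, and $\Phi=\sqrt x$.
\end{itemize}
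In each case $\Phi=\sqrt{a\wedge x}$ and $dydz=da\,db$, which gives the formula for $S$.

In $\ell$, we use $y$ and $x_*$ as variables in the first term and distinguish which of them is smaller. This yields
$\ell[g](x)=\frac2{\sqrt x}\iint_{a<b}\kappa\,g(a)g(b)\,da\,db$ with
\[
 \kappa=\sqrt{a\wedge x}+\sqrt{a\wedge(x+a-b)_+}-\sqrt{a\wedge x\wedge(a+b-x)_+}\,.
\]
Clearly $0\le\kappa\le2\sqrt x$, and $\kappa=2\sqrt a$ if $b<x/2$.
\qed

Hence the mild solution satisfies
\begin{equation}\label{sub}
 \partial_tf\le Q[f]+S[f]\le\|f\|_{L^1}^2\big(1+\|f\|_{L^\infty}\big).
\end{equation}
Together with (\ref{alt}), Gronwall's lemma gives the following known fact \cite{BV,Lu14}.

\begin{cor}\label{CL1}
If $\tm<\infty$, then $\|f(\cdot,t)\|_{L^1}$ is unbounded on $[0,\tm)$.
\end{cor}

\section{Formation and continuity of the condensate}\label{S3}
In this section, $(F_t)_{t\ge0}$ is an arbitrary measure solution.

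\subsection{Exponential growth of the mass at low energies}
Following \cite{Lu13}, we measure the mass below the level $r>0$ by a truncated power. We let
\[
 \vp_r(x):=\Big(1-\frac xr\Big)_+^3\qquad\text{and}\qquad P_r(t):=\int\vp_r\,dF_t .
\]
An inequality of the following type, for other test functions and with a logarithmically smaller rate, was proved in \cite{LL}.
We avoid this loss by using both summands of (\ref{G}) near the edge of the support of $\vp_r$.

\begin{lem}[Growth inequality]\label{Lgrow}
For $0<r<R$ and $t\ge0$,
\begin{equation}\label{grow}
 P_r'(t)+\nu P_r(t)\ge\frac r{32R^2}\,F_t\big((r,R]\big)^2\,\big(P_r(t)+r^{3/2}\big).
\end{equation}
In particular, $e^{\nu t}P_r(t)$ and $e^{\nu t}F_t(\{0\})$ are nondecreasing.
\end{lem}
\proof
Let $0\le a<r<b\le c\le R$ with $h=c-b\le r/4$. Then (\ref{G}) reads
\[
 \sqrt{bc}\;\cG[\vp_r](a,b,c)=\vp_r(a+h)+\sqrt{1-h/a}\,\big(\vp_r(a-h)-\vp_r(a)\big),
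\]
where the last term is nonnegative, and absent if $h\ge a$. If $a\le r/2$, then $r-a-h\ge\frac12(r-a)$, so that
$\vp_r(a+h)\ge\frac18\vp_r(a)$. If $a>r/2$, then $\sqrt{1-h/a}\ge\frac12$, and by convexity the right-hand side is at least
\[
 \tfrac12\big(\vp_r(a+h)+\vp_r(a-h)-\vp_r(a)\big)\ge\tfrac12\vp_r(a).
\]
In both cases, $\cG[\vp_r](a,b,c)\ge\vp_r(a)/(8R)$.

We divide $(r,R]$ into at most $4R/r$ disjoint intervals $B_i$ of length at most $r/4$. Since $\cG[\vp_r]\ge0$,
we may keep only those triples with one entry in $[0,r)$ and the other two in the same $B_i$. The small entry has three
possible positions, so by the Cauchy-Schwarz inequality,
\[
 \frac13\int\cG[\vp_r]\,dF_t^{\otimes3}\ge\frac{P_r}{8R}\sum_iF_t(B_i)^2\ge\frac r{32R^2}\,F_t((r,R])^2P_r .
\]
For $y,z\in(r,R]$ and $x<r$ we have $W=(yz)^{-1/2}\ge1/R$, and hence
\[
 \cJ^+[\vp_r](y,z)\ge\frac1R\int_0^r\vp_r\sqrt x\,dx=\frac{32}{315}\,\frac{r^{3/2}}R\ge\frac r{32R^2}\,r^{3/2}.
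\]
Now (\ref{grow}) follows from (\ref{weak}) and (\ref{Jlow}). Finally, $P_r(t)\searrow F_t(\{0\})$ as $r\searrow0$.
\qed

\subsection{The condensation time. Proof of Theorem \ref{T1} and Proposition \ref{P5}}
\proofof{Theorem \ref{T1}}
We may assume $t_0=0$. Let $\tilde F_t:=e^{\nu t}F_t$ and $\tilde P_r:=e^{\nu t}P_r$. By Lemma \ref{Lgrow},
$\tilde P_r$ is nondecreasing on $[0,\infty)$, and for $0<r<R'$,
\begin{equation}\label{log}
 \frac d{dt}\ln\big(\tilde P_r+r^{3/2}\big)\ge\frac r{32e^2R'^2}\,\tilde F_t\big((r,R']\big)^2\qquad\text{if }t\le\frac1\nu .
\end{equation}
For $j\ge0$ we define
\[
 \eps_j:=\frac\eps{10(j+1)^2},\qquad R_j:=\frac{2^{-j}R}{\eps_0},\qquad r_j:=\eps_jR_{j+1},\qquad
 \tau_j:=\frac{64e^2R_j}{\eps_j^3m^2}\ln\Big(2+\frac m{r_j^{3/2}}\Big).
\]
Since $r_j=2^{-j-1}(j+1)^{-2}R$, the last logarithm is at most $C(j+1)\ln(2+mR^{-3/2})$ with an absolute constant $C$.
We can therefore fix $K(\eps)$ such that $\sum_j\tau_j\le\tau$. We further let
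\[
 t_{j+1}:=t_j+\tau_j,\qquad m_0:=(1-3\eps_0)m,\qquad m_{j+1}:=m_j-4\eps_jm .
\]
Then $t_j\le\tau\le1/\nu$ and $(1-\eps)m\le m_j\le m$ for all $j$. The theorem follows on letting $j\to\infty$ in
\begin{equation}\label{ind}
 \tilde F_t([0,R_j])\ge m_j\qquad\text{for all }t\ge t_j,
\end{equation}
which we prove by induction. As $\vp_{R_0}\ge1-3\eps_0$ on $[0,R]$, we have
$\tilde F_t([0,R_0])\ge\tilde P_{R_0}(t)\ge\tilde P_{R_0}(0)\ge m_0$.

Assume (\ref{ind}) for some $j$. We claim that
\begin{equation}\label{claim}
 \tilde F_s([0,r_j])\ge m_j-\eps_jm\qquad\text{for some }s\in[t_j,t_{j+1}].
\end{equation}
Otherwise, $\tilde P_{r_j}(t)\le m$ and $\tilde F_t((r_j,R_j])\ge\eps_jm$ throughout this interval.
For $r=r_j$ and $R'=R_j$, the right-hand side of (\ref{log}) is then at least $\eps_j^3m^2/(64e^2R_j)$. By the choice of $\tau_j$,
\[
 \tilde P_{r_j}(t_{j+1})+r_j^{3/2}\ge r_j^{3/2}\big(2+mr_j^{-3/2}\big),
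\]
which contradicts $\tilde P_{r_j}\le m$. So (\ref{claim}) holds. Since $\vp_{R_{j+1}}\ge1-3\eps_j$ on $[0,r_j]$,
we conclude that for $t\ge t_{j+1}$,
\[
 \tilde F_t([0,R_{j+1}])\ge\tilde P_{R_{j+1}}(t)\ge\tilde P_{R_{j+1}}(s)\ge(1-3\eps_j)(m_j-\eps_jm)\ge m_{j+1}.
\]
This completes the induction.
\qed

The slow solutions of Proposition \ref{P5} start close to a Dirac mass at $x=R$, which is a steady state of the cubic
part of the equation (cf.~\cite{EV15}).
\medskip

\proofof{Proposition \ref{P5}}
Let $f_0$ be the multiple of $\one_{[(1-\delta)R,R]}$ with mass $m$, where $\delta\in(0,\frac12)$. We put $w:=m/\sqrt R$,
$\psi(x):=\min\{1,|x-R|/R\}$, and
\[
 Y(t):=\int_0^\infty f\,dx,\qquad V(t):=\int_0^\infty\psi f\,dx .
\]
Then $V(0)\le\sqrt2\,w\delta<w$. Splitting the integral at $x=R/2$ shows that $Y\le2V+\sqrt2\,w$.
If $x+x_*=y+z$, then $\psi(x)\le\psi(y)+\psi(z)+\psi(x_*)$. Hence (\ref{sub}), $\Phi\le\sqrt x$ and
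$\int xf\,dx\le\sqrt{NE}\le wR$ give
\[
 V'\le3Y^2V+\iint(y+z)f(y)f(z)\,dydz\le3Y^2V+2YwR .
\]
As long as $V\le w$, we thus have $Y\le4w$ and $V'\le48w^2(V+R)$. By Corollary \ref{CL1},
\[
 \tm\ge\frac1{48w^2}\ln\frac{w+R}{V(0)+R}.
\]
Since $w/R=mR^{-3/2}$, the assertion follows for small $\delta$.
\qed

\subsection{Continuity of the condensate. Proof of Theorem \ref{T4}}
\proofof{Theorem \ref{T4}}
The function $n(t):=F_t(\{0\})=\inf_rP_r(t)$ is upper semicontinuous, and $e^{\nu t}n(t)$ is nondecreasing.
Hence $n$ is right-continuous and has left limits $n(t-)\le n(t)$. Suppose that for some $t_1>0$,
\[
 n(t_1)=n_-+3m,\qquad\text{where }n_-:=n(t_1-)\text{ and }m>0 .
\]
We fix $\eps\in(0,1)$ with $(1-\eps)(n_-+m)>n_-$ and take $K=K(\eps)$ from Theorem \ref{T1}.
By Lemma \ref{Lloc}, there is $C_1>0$ such that
\begin{equation}\label{C1}
 |M_r'|\le\frac{C_1}r\qquad\text{and}\qquad|\mu_r'|\le\frac{C_1}r(\mu_r+r)\qquad\text{for }r\le1 .
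\end{equation}
For small $r>0$ we let
\[
 s:=\frac{mr}{C_1},\qquad t_0:=t_1-s,\qquad R:=\frac{m^3}{4KC_1}\cdot\frac r{\ln(1/r)} .
\]

\step1 We show that $F_{t_0}([0,R])<n_-+m$ for all small $r$.

If not, we apply Theorem \ref{T1} with the mass $n_-+m\in[m,N]$. For small $r$ we have $\ln(2+NR^{-3/2})\le2\ln\frac1r$,
so that $\tau\le s/2\le1/\nu$. Thus $n(t_1-s/2)\ge(1-\eps)e^{-\nu s/2}(n_-+m)$. This is impossible for small $r$,
because the left-hand side tends to $n_-$.

\step2 We derive a contradiction.

By (\ref{C1}), $M_r(t_0)\ge M_r(t_1)-m\ge n_-+2m$. Since $\theta\le1$, Step 1 yields
$\int_{(R,\infty)}\theta(x/r)\,dF_{t_0}\ge m$. As $\chi$ is comparable to $(x\wedge1)\theta$ and $R\le r$, it follows that
$\mu_r(t_0)\ge c_1/\ln\frac1r$ with $c_1>0$ independent of $r$. The second inequality in (\ref{C1}) now gives
\[
 \mu_r(t_1)+r\ge e^{-m}\big(\mu_r(t_0)+r\big)\ge\frac{c_1e^{-m}}{\ln(1/r)}\qquad\text{for all small }r.
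\]
Therefore $\int_0^1\mu_r(t_1)\frac{dr}r=\infty$. But $\chi(0)=0$ and $\int_0^\infty\chi(x/r)\frac{dr}r=1$ for $x>0$,
so this integral is at most $N$.
\qed

\section{Blow-up implies condensation}\label{S4}
From now on, $f$ is the mild solution with initial value $f_0$, and $(F_t)_{t\ge0}$ is any measure solution with
$dF_0=f_0\sqrt x\,dx$. By Lemma \ref{Luniq} in the appendix, $dF_t=f(x,t)\sqrt x\,dx$ for $t<\tm$.

\subsection{A logarithmic extensibility criterion}
For $t<\tm$ we define
\[
 A(t):=\sup_{r>0}\frac{F_t([0,r])}{\sqrt r}\qquad\text{and}\qquad H(t):=e+\|\sqrt xf(\cdot,t)\|_{L^\infty}.
\]
The quantity $A$ scales like $\|f\|_{L^1}$, but it is a supremum over the energy scales rather than a sum.
The point of the next lemma is that $A$ nevertheless controls the growth of $H$.

\begin{lem}[Scale-invariant bound for the gain terms]\label{Lgain}
For all $t<\tm$ and $x>0$,
\[
 \sqrt x\,Q[f](x)\le2NA\qquad\text{and}\qquad\sqrt x\,S[f](x)\le40A^2H .
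\]
\end{lem}
\proof
We write $F=F_t$. By (\ref{pt}), $\sqrt xQ[f]\le2\int_0^\infty F([0,b])f(b)\,db\le2NA$. By (\ref{args}),
$\sigma_xf\le2\sqrt2H\max\{b,x\}^{-1/2}$, and hence
\begin{equation}\label{S}
 \sqrt x\,S[f](x)\le4\sqrt2\,H\iint_{a<b}\sqrt{\frac{a\wedge x}{\max\{b,x\}}}\,f(a)f(b)\,da\,db .
\end{equation}
For $s>0$, Fubini's theorem gives
\[
 \int_s^\infty\frac{f(b)}{\sqrt b}\,db=\int_s^\infty\frac{dF(b)}b\le\int_s^\infty\frac{F([0,\rho])}{\rho^2}\,d\rho\le\frac{2A}{\sqrt s}.
\]
The regions $\{b<x\}$, $\{a<x<b\}$ and $\{x<a\}$ therefore contribute to the integral in (\ref{S}) at most
\begin{gather*}
 \frac1{\sqrt x}\int_0^xF([0,b])f(b)\,db\le A^2,\qquad F([0,x])\,\frac{2A}{\sqrt x}\le2A^2,\qquad
 \sqrt x\int_x^\infty f(a)\frac{2A}{\sqrt a}\,da\le4A^2,
\end{gather*}
respectively. It remains to note that $28\sqrt2<40$.
\qed

\begin{lem}[Extensibility criterion]\label{Lext}
If $\tm<\infty$, then
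\[
 \sup_{t<\tm}\ \sup_{0<r\le1/2}\ \frac{F_t([0,r])^2}{r\ln(1/r)}=\infty .
\]
\end{lem}
\proof
Suppose that this supremum is a finite number $L$. We estimate $F_t([0,r])^2/r$ in three ranges.
For $r\le H^{-2}$, it is at most $H^2r\le1$. For $H^{-2}\le r\le\frac12$, it is at most $2L\ln H$.
For $r\ge\frac12$, it is at most $2N^2$. Thus $A^2\le C\ln H$, and (\ref{sub}) and Lemma \ref{Lgain} yield
\[
 H(t)\le H(0)+C\int_0^tH(s)\ln H(s)\,ds\qquad\text{for }t<\tm .
\]
It follows that $\ln H(t)\le e^{Ct}\ln H(0)$. Hence $\|f\|_{L^1}\le2H+N$ is bounded on $[0,\tm)$,
contrary to Corollary \ref{CL1}.
\qed

\subsection{Proof of Theorem \ref{T2}}
\proofof{Theorem \ref{T2}}
For $t<\tm$, the measure $F_t$ has a density and hence no atom. So let $T:=\tm<\infty$. Then $F_T(\{0\})=0$ by Theorem \ref{T4}.

By Lemma \ref{Lext}, there are $t_j<T$ and $r_j\le\frac12$ with $F_{t_j}([0,r_j])^2/(r_j\ln\frac1{r_j})\to\infty$.
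Since the mass is finite, $r_j\to0$. Let $R_j:=2r_j$ and $m_j:=F_T([0,R_j])\le N$. By Lemma \ref{Lgrow},
\[
 m_j\ge P_{R_j}(T)\ge e^{-\nu T}P_{R_j}(t_j)\ge\tfrac18e^{-\nu T}F_{t_j}([0,r_j]),
\]
so that
\begin{equation}\label{seq}
 \frac{m_j^2}{R_j\ln(1/R_j)}\to\infty\qquad\text{as }j\to\infty .
\end{equation}
We apply Theorem \ref{T1} with $\eps=\frac12$, $t_0=T$, $R=R_j$ and $m=m_j$. By (\ref{seq}) and $m_j\le N$, the corresponding
times $\tau$ tend to zero. Therefore $F_t(\{0\})>0$ for every $t>T$.
\qed

\section{Localization of blow-up}\label{S5}
In this section we assume $T:=\tm<\infty$. Constants may depend on $f_0$, but not on $t$, $r$ or $\rho$.

\subsection{The excess over a time-dependent level}
The absence of a condensate before $T$ limits the collision rates at energies above $r$. We measure these by
\[
 I_r(t):=\int\frac{dF_t(a)}{\sqrt{\max\{a,r\}}}=\int_0^\infty\sqrt{\frac{a\wedge r}r}\,f(a,t)\,da .
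\]

\begin{lem}\label{LI}
There is $C>0$ such that $\int_0^TI_r^2\,dt\le C\ln^4\frac1r$ for all $r\in(0,\frac12]$.
\end{lem}
\proof
Let $t<T$ and $R\le\frac12$ be such that $m:=F_t([0,R])>0$, and let $\tau$ be as in (\ref{tau}) with $\eps=\frac12$.
Then $\tau\ge\min\{T-t,1/\nu\}\ge(T-t)/(1+\nu T)$, for otherwise Theorem \ref{T1} would produce an atom before time $T$.
Since $m\le N$, this means that
\[
 F_t([0,R])^2\le C\,\frac{R\ln(1/R)}{T-t}.
\]
Inserting this into $I_r=\frac12\int_r^\infty F_t([0,R])R^{-3/2}dR$, we find $I_r^2\le C(T-t)^{-1}\ln^3\frac1r$.
We use this bound when $T-t\ge r$, and the trivial bound $I_r^2\le N^2/r$ when $T-t<r$.
\qed

For $r\in(0,\frac12]$ we now define
\[
 k(t):=\big(1+\|f_0\|_{L^\infty}\big)\exp\Big(24\int_0^tI_r^2\,ds\Big),\qquad u:=(f-k(t))_+,\qquad dU_t:=u\sqrt x\,dx .
\]
Then $u(\cdot,0)=0$ and $U_t\le F_t$. Since $k\ge1$ and $f\in L^\infty_{loc}([0,T);L^\infty_\gamma)$,
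the function $u$ is bounded and compactly supported, locally uniformly in $t\in[0,T)$.

\begin{lem}[The excess is a subsolution]\label{Lsub}
For a.e.~$x\ge r$ and a.e.~$t\in(0,T)$,
\begin{equation}\label{usub}
 \partial_tu\le S[u]-\ell[u]u .
\end{equation}
\end{lem}
\proof
On $\{f\le k\}$, the left-hand side vanishes a.e., while the right-hand side equals $S[u]\ge0$.
To treat the set $\{f>k\}$, we write $I:=I_x\le I_r$ and note that
\[
 \int_{x/2}^\infty f(b)\,db\le\sqrt2\,I,\qquad\text{whence}\qquad Q[f](x)\le\pi^f_x(\{b\ge x/2\})\le3I^2 .
\]
Since $\sigma_xf\le\sigma_xu+2k$, Lemma \ref{Lpt} gives
\[
 S[f](x)\le\int\sigma_xu\,d\pi^f_x+k\,\ell[f](x)+6kI^2 .
\]
Next, $f(a)f(b)\le u(a)u(b)+k\big(f(a)+f(b)\big)$, so that
\[
 \int\sigma_xu\,d\pi^f_x\le S[u](x)+2k\iint_{a<b}\bigg(\sqrt{\frac{a\wedge x}x}\,f(a)+\sqrt{\frac{b\wedge x}x}\,f(b)\bigg)\sigma_xu\,da\,db .
\]
By (\ref{args}), the integral of $\sigma_xu$ over $b\in(a,\infty)$ is at most $2\int_{x/2}^\infty f$, and its integral over
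$a\in(0,b)$ is at most $3\int_{x/2}^\infty f$. The last term is therefore at most $10\sqrt2\,kI^2\le15kI^2$.
Altogether, since $k\ge1$,
\[
 Q[f]+S[f]\le S[u]+k\,\ell[f]+24kI^2\le S[u]+k\,\ell[f]+k' .
\]
Where $f=u+k$, (\ref{strong}) now yields $\partial_tu\le S[u]-\ell[f]u$. As $\ell[f]\ge\ell[u]$, this proves (\ref{usub}).
\qed

The excess can gain energy only through the level $x=r$, and convexity bounds this gain.

\begin{lem}[Exponential moment of the excess]\label{Lexp}
Let $\rho:=r^{1/4}$. There is $C>0$ such that for all sufficiently small $r$,
\[
 X(t):=\int_0^\infty\big(e^{x/\rho}-1\big)u(x,t)\,dx\le C\rho\qquad\text{for all }t\in[0,T).
\]
\end{lem}
\proof
If $\psi\ge0$ is continuous and vanishes on $[0,r]$, then (\ref{usub}) and (\ref{dual}) give
\begin{equation}\label{mom}
 \int\psi\,dU_t\le\frac13\int_0^t\!\!\int\cG[\psi]\,dU_s^{\otimes3}\,ds .
\end{equation}

\step1 We bound the energy of $U_t$.

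The convex functions $\psi_0:=(x-r)_+$ and $\vp:=(r-x)_+$ differ by an affine function, so $\cG[\psi_0]=\cG[\vp]\ge0$.
We use (\ref{mom}) and $U_s\le F_s$, and then test (\ref{strong}) with $\vp\sqrt x$. In view of (\ref{dual}) and (\ref{Jlow}),
this shows that
\[
 \int\psi_0\,dU_t\le\frac13\int_0^t\!\!\int\cG[\vp]\,dF_s^{\otimes3}\,ds
 \le\int\vp\,dF_t+\nu\int_0^t\!\!\int\vp\,dF_s\,ds\le(1+\nu T)Nr .
\]
Hence $\int x\,dU_t\le Cr$, and $\int\sqrt x\,dU_t\le C\sqrt r=C\rho^2$.

\step2 We bound $X$.

Let $\psi_1(x):=e^{x/\rho}-e^{r/\rho}\big(1+\frac{x-r}\rho\big)$ for $x\ge r$, and $\psi_1:=0$ on $[0,r]$.
The difference $e^{x/\rho}-\psi_1$ is convex. For the function $e^{x/\rho}$, the expression (\ref{diff}) equals
$e^{s/\rho}(e^{p_1/\rho}-1)(e^{p_2/\rho}-1)$. Thus Lemma \ref{Lcub} shows that for $0<a\le b\le c$,
\[
 \cG[\psi_1](a,b,c)\le\cG[e^{\cdot/\rho}](a,b,c)\le2\,\frac{e^{b/\rho}-1}{\sqrt b}\cdot\frac{e^{c/\rho}-1}{\sqrt c}.
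\]
By (\ref{mom}), $\int\psi_1\,dU_t\le2N\int_0^tX^2ds$. For $x\le4\rho$ we have $e^{x/\rho}-1\le e^4x/\rho$.
For $x\ge4\rho$ we have $\psi_1(x)\ge\frac12e^{x/\rho}$, because $r\le\rho$. Consequently, by Step 1,
\[
 X(t)\le\frac{e^4}\rho\int\sqrt x\,dU_t+\frac1{\sqrt\rho}\int\psi_1\,dU_t\le C_2\rho+\frac{2N}{\sqrt\rho}\int_0^tX^2\,ds
\]
with some $C_2>0$. If $8NTC_2\sqrt\rho<1$, the right-hand side cannot reach the value $2C_2\rho$ on $[0,T)$.
\qed

\subsection{Proof of Theorem \ref{T3}}
\proofof{Theorem \ref{T3}}
We fix $t_1<T$ and let
\[
 \cH(\delta):=\sup_{t\le t_1}\|f(\cdot,t)\|_{L^\infty(\delta,\infty)},
\]
which is a bounded function of $\delta>0$. The constants and smallness conditions below do not depend on $t_1$.

\step1 We show that for small $r$ and $\rho=r^{1/4}$,
\begin{equation}\label{bar}
 e^{x/\rho}u(x,t)\le B(t):=e^{1+t}\,\cH(\rho/2)\qquad\text{for }t\le t_1\text{ and a.e.~}x\ge\rho/2 .
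\end{equation}
This is obvious for $x\le\rho$. Let $v(t):=\|e^{x/\rho}u\|_{L^\infty(\rho/2,\infty)}$, and let $x\ge\rho$. By (\ref{args}),
and since $e^{b/\rho}-1\ge\frac12$ for $b\ge x/2$,
\[
 e^{x/\rho}\sigma_xu\le v\,\big(1+e^{b/\rho}\big)\le v\,\Big(2\cdot\one_{\{b<x/2\}}+5\big(e^{b/\rho}-1\big)\Big).
\]
We integrate this against $\pi^u_x$. For small $r$, Lemmas \ref{Lpt} and \ref{Lexp} give
\[
 e^{x/\rho}S[u](x)\le v\Big(\ell[u](x)+\frac{10NX}{\sqrt\rho}\Big)\le v\,\big(\ell[u](x)+1\big).
\]
Now let $\zeta:=(e^{x/\rho}u-B)_+$ and $Z(t):=\|\zeta\|_{L^\infty(\rho/2,\infty)}$, so that $v\le B+Z$.
As $\rho\ge r$ and $B'=B$, Lemma \ref{Lsub} shows that a.e.~in $\{x\ge\rho,\ \zeta>0\}$,
\[
 \partial_t\zeta\le\ell[u]\,(v-B-\zeta)+v-B\le\big(\ell[u]+1\big)Z .
\]
Since $\ell[u]$ is bounded for $t\le t_1$ and $Z(0)=0$, Gronwall's lemma yields $Z=0$. This is (\ref{bar}).

\step2 We prove (\ref{point}).

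Given a small $\delta>0$, we choose $\rho=2\delta^2\le\delta$. By Lemma \ref{LI}, there is $C_3>0$ such that
\[
 k(t)\le\omega(\delta):=\exp\Big(C_3\ln^4\frac1\delta\Big)\qquad\text{for all }t<T.
\]
From $f\le k+u$ and (\ref{bar}) we obtain
\[
 \cH(\delta)\le\omega(\delta)+e^{1+T}e^{-1/(2\delta)}\,\cH(\delta^2)\qquad\text{for }\delta\le\delta_0,
\]
if $\delta_0>0$ is small. Since $\omega(\delta^2)=\omega(\delta)^{16}$, we may also assume that
$e^{1+T}e^{-1/(2\delta)}\omega(\delta^2)\le\frac12\omega(\delta)$ for $\delta\le\delta_0$.
The finite number $\Sigma:=\sup_{\delta\le\delta_0}\cH(\delta)/\omega(\delta)$ then satisfies $\Sigma\le1+\frac12\Sigma$.
Thus $\cH\le2\omega$ on $(0,\delta_0]$. As $t_1<T$ was arbitrary, (\ref{point}) follows.

\step3 We describe $F_T$.

By Definition \ref{def}, $\int\vp\,dF_t\to\int\vp\,dF_T$ as $t\nearrow T$ for all $\vp\in C_0^\infty((0,\infty))$.
Hence $dF_T=f_T\sqrt x\,dx$ on $(0,\infty)$, with $f_T$ obeying the bound in (\ref{point}). By Theorem \ref{T2}
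there is no atom at the origin, and (\ref{steep}) follows from (\ref{seq}).
\qed

\appendix
\section{Appendix: Measure solutions before blow-up}
Local well-posedness for measures with a finite moment of order $-\frac12$ is due to Lu \cite{Lu14}.
For completeness, we prove the version needed above.

\begin{lem}[Weak-strong uniqueness]\label{Luniq}
Let $f$ be the mild solution with initial value $0\le f_0\in L^\infty_\gamma$, $\gamma>3$. Then each measure solution
with $dF_0=f_0\sqrt x\,dx$ satisfies $dF_t=f(x,t)\sqrt x\,dx$ for all $t<\tm$.
\end{lem}
\proof
Both sides are weakly continuous in $t$. It is therefore enough to show that equality at some $t_0<\tm$ implies
equality on an interval $[t_0,t_1]$ with $t_0<t_1<\tm$.

\step1 We show that $F_t$ has a density.

By Lemma \ref{Lloc}, $Y_r:=M_r/\sqrt r$ satisfies $Y_r'\le C(1+Y_r^3)$, and $Y_r(t_0)\le C\|f(\cdot,t_0)\|_{L^1}$.
So $Y_r\le C_4$ on some interval $[t_0,t_1]$, with $C_4$ and $t_1$ independent of $r$. Letting $r\searrow0$, we see that
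on this interval $F_t(\{0\})=0$, and the measure $\phi_t:=x^{-1/2}F_t$ has total mass at most $C_4$.

We integrate (\ref{weak}) in time, with $\vp=\psi/\sqrt x$ and $\psi\in C_0^\infty((0,\infty))$. At each of the four energies
of a collision we have $\Phi|\vp|\le|\psi|$. Hence every term is the integral of $\psi$ against a finite measure,
and the identity extends to all bounded Borel functions $\psi$.
Let $\eta(t)$ be the supremum of $\phi_s(\mathcal Z)$ over all $s\in[t_0,t]$ and all Borel sets $\mathcal Z$ of Lebesgue measure zero.
For $\psi=\one_{\mathcal Z}$ we have $\cJ^+[\vp]=0$. Dropping the negative terms, we find
\[
 \phi_t(\mathcal Z)\le\int_{t_0}^t\!\int\big(\one_{\mathcal Z}(x)+\one_{\mathcal Z}(y+z-x)\big)\,d\phi_s^{\otimes3}\,ds
 \le2C_4^2\int_{t_0}^t\eta(s)\,ds .
\]
Thus $\eta=0$. So $dF_t=g(x,t)\sqrt x\,dx$, where $\int(1+x^{3/2})g\,dx\le C_4+E$ and $g$ solves the time-integrated
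version of (\ref{strong}) in $L^1$.

\step2 We estimate $D(t):=\int(1+x^{3/2})|f-g|\,dx$ on $[t_0,t_1]$.

Since $\Phi\le\sqrt x$, and $x\le y+z$ where $\Phi>0$, multilinearity gives
\begin{gather*}
 \int_0^\infty(1+x^{3/2})\Big(|S[f]-S[g]|+|\ell[f]f-\ell[g]g|\Big)dx\le CD,\\
 \int_0^\infty\Big(|Q[f]-Q[g]|+|q[f]f-q[g]g|\Big)dx\le CD .
\end{gather*}
It remains to treat the quadratic terms with the weight $x^{3/2}$. As $f$ and $g$ have the same energy,
$\int x^{3/2}|f-g|\,dx=2\int x^{3/2}w\,dx$ with $w:=(f-g)_+\le f$. The quadratic terms contribute to $\partial_tw$ at most
\[
 \frac2{\sqrt x}\iint\Phi\,f(y)w(z)\,dydz-q[f]\,w+q\big[|f-g|\big]f .
\]
By the symmetry $x\mapsto y+z-x$, we have $2\int x\Phi\,dx=(y+z)\lambda(y,z)\sqrt{yz}$. The integral of the above expression
against $x^{3/2}$ therefore equals
\[
 \iint\lambda(y,z)\,y^{3/2}z^{1/2}f(y)\big(w(z)+|f-g|(z)\big)\,dydz\le CD .
\]
Here we used (\ref{lam}) and the boundedness of $\int(1+y^2)f\,dy$, which holds because $\gamma>3$.
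Altogether $D(t)\le C\int_{t_0}^tD\,ds$, and hence $D=0$.
\qed

\end{document}
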